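# The Ginzburg-Landau functional with a random and rapidly oscillating pinning term: the line tension of vortex filaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a three-dimensional Ginzburg-Landau energy whose pinning term oscillates, periodically or at random, at a scale $\delta\to0$. We compute its Γ-limit at order $|\ln\varepsilon|$. The limit is an anisotropic length of the vortex filaments, and its density is a convex combination of two norms. One is built from the homogenized matrix. The other is the time constant of first passage percolation in the medium. Any algebraic decay of correlations is sufficient. We also prove that ergodicity alone is not sufficient, and that in the plane no fixed algebraic rate is sufficient.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^3$ is a smooth bounded domain and $b\in(0,1)$. Given a measurable $a_\varepsilon:\Omega\to[b,1]$, we consider
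$$E_\varepsilon(u)=\frac12\int_\Omega\Big\{|\nabla u|^2+\frac1{2\varepsilon^2}(a_\varepsilon^2-|u|^2)^2\Big\},\qquad u\in H^1(\Omega,\mathbb C).$$
The pinning term $a_\varepsilon$ describes the impurities of a type II superconductor with coherence length $\varepsilon$. In dimension three the vortices are curves. When $a_\varepsilon\equiv1$, they cost $\pi|\ln\varepsilon|$ per unit length [JS, ABO]. We ask what this cost, the *line tension*, becomes when $a_\varepsilon$ oscillates at a small scale $\delta$.

We first recall the closest works.

Dos Santos [DS] treats planar domains with small inclusions and $|\ln\delta|^3\ll|\ln\varepsilon|$. He cuts the neighborhood of a vortex into concentric rings and shows that their weighted Dirichlet energies add up, within a constant, for any measurable weight with values in $[b^2,1]$. Each range of scales can then be studied by itself. The present article is built on this idea.

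Alicandro, Braides, Cicalese, De Luca and Piatnitski [ABCDP] find the planar Γ-limit for a periodic weight $\alpha(x/\delta)$ in the gradient term. With the notation introduced below, a unit vortex costs
$$\pi\big(\lambda\sqrt{\det\mathcal A}+(1-\lambda)\operatorname{ess\,inf}\alpha\big)|\ln\varepsilon|.\tag{1.1}$$
They leave stationary random media as an open direction.

In dimension three, Dos Santos, Rodiac and Sandier [DRS] treat $\delta\ll\varepsilon$, where the pinning term averages out. Díaz-Vera and Román [DVR, Ro] study the first critical field through a weighted length of the filaments, which is the appropriate cost for slowly varying pinning terms. To our knowledge, the line tension was not known for $\delta=\varepsilon^\lambda$ with $0<\lambda\le1$, even in the periodic case.

Two difficulties have no planar counterpart. A point can sit at the best place of the medium, whereas a curve has to cross the medium. Moreover, a filament may be irregular at every scale, so there is no system of rings around it.

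**Construction 1 (The random pinning term).** Let $\alpha:\mathbb R^3\to[b^2,1]$ be a random field with the following properties.

- **(H1)** Its law is invariant under translations by $\mathbb Z^3$.
- **(H2)** Either $\alpha$ has a deterministic modulus of continuity (*continuous case*), or $\alpha$ equals $b^2$ on an open set $\omega$ and $1$ elsewhere, where $\omega$ satisfies interior and exterior ball conditions of deterministic radius (*two-phase case*).
- **(H3)** There are $C_0\ge1$ and $\beta>0$ such that, for all $R\ge1$,
$$|\operatorname{Cov}(Y,Y')|\le C_0R^{-\beta}$$
whenever $Y,Y'$ are $[0,1]$-valued functions of the restrictions of $\alpha$ to two sets of diameter at most $R$ and mutual distance at least $C_0R$.

We set $a_\varepsilon(x)=\sqrt{\alpha(x/\delta)}$, where $\delta=\delta(\varepsilon)$ satisfies
$$\delta\to0,\qquad \min\Big\{1,\frac{\ln\delta}{\ln\varepsilon}\Big\}\to\lambda\in[0,1].\tag{1.2}$$

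Periodic media and media with a finite range of dependence satisfy (H3). This hypothesis makes the action of each $m\mathbb Z^3$ ergodic. It is preserved when $\alpha(y)$ is replaced by a function of $\alpha|_{B(y,R)}$ with $R$ fixed.

Let $U_\varepsilon$ be the positive minimizer of $E_\varepsilon$ in $H^1(\Omega)$. It satisfies $b\le U_\varepsilon\le1$ and $-\varepsilon^2\Delta U_\varepsilon=U_\varepsilon(a_\varepsilon^2-U_\varepsilon^2)$. The decoupling of Lassoued and Mironescu [LM], in the form given in [DRS], states that $E_\varepsilon(U_\varepsilon v)=E_\varepsilon(U_\varepsilon)+F_\varepsilon(v)$, where
$$F_\varepsilon(v)=\frac12\int_\Omega\Big\{\alpha_\varepsilon|\nabla v|^2+\frac{c_\varepsilon}{2\varepsilon^2}(1-|v|^2)^2\Big\}\tag{1.3}$$
with $\alpha_\varepsilon=U_\varepsilon^2$ and $c_\varepsilon=U_\varepsilon^4$.

**Notation 2.** We write $\ell=|\ln\varepsilon|$, and $\langle f\rangle_Q$ is the mean of $f$ over $Q$.

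- For a cube $q$, the symmetric matrix $A_q$ is defined by $A_qp\cdot p=\min_{w\in H^1_0(q)}\langle\alpha|p+\nabla w|^2\rangle_q$. The homogenized matrix and its associated norm are
$$\mathcal A=\lim_{m\to\infty}\mathbb EA_{(0,m)^3},\qquad\phi(\tau)=\big(\det\mathcal A\;\mathcal A^{-1}\tau\cdot\tau\big)^{1/2}.$$
- $D(y,y')$ is the infimum of $\int_\gamma\alpha\,d\mathcal H^1$ over Lipschitz paths from $y$ to $y'$. The time constant is the norm
$$\mu(\tau)=\lim_{L\to\infty}L^{-1}\mathbb ED(0,L\tau).$$
- The vorticity is $Jv=\nabla v_1\times\nabla v_2=\frac12\operatorname{curl}(v\wedge\nabla v)$, where $z\wedge z'=\operatorname{Im}(\bar zz')$. Its convergence is understood in the norm $\|\cdot\|_*$ dual to compactly supported Lipschitz fields.
- $\mathcal B(\Omega)$ is the class of one-dimensional integral boundaries in $\Omega$ of finite mass, as in [ABO]. For $T\in\mathcal B(\Omega)$, $\tau$ is the unit tangent and $|T|$ is length counted with multiplicity.

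Our main result is the following.

**Theorem 1.** *Assume (H1)–(H3), (1.2) and $\delta/\varepsilon\to\infty$. Set*
$$\Psi=\lambda\,\phi+(1-\lambda)\,\mu .$$
*Almost surely, the following three statements hold.*

*Compactness. If $F_\varepsilon(v_\varepsilon)\le C\ell$, then along a subsequence $Jv_\varepsilon\to\pi T$ for some $T\in\mathcal B(\Omega)$.*

*Lower bound. If $Jv_\varepsilon\to\pi T$, then $\liminf \ell^{-1}F_\varepsilon(v_\varepsilon)\ge\pi\int_\Omega\Psi(\tau)\,d|T|$.*

*Upper bound. For each $T\in\mathcal B(\Omega)$ there are maps $v_\varepsilon$ with $Jv_\varepsilon\to\pi T$ and $\ell^{-1}F_\varepsilon(v_\varepsilon)\to\pi\int_\Omega\Psi(\tau)\,d|T|$.*

When these three statements hold, we say that $F_\varepsilon$ *has line tension* $\Psi$.

**Remark 3.**

1. The exceptional event depends neither on $\Omega$ nor on the function $\delta(\varepsilon)$.
2. Below the scale $\delta$, the filament pays for following a geodesic of the medium. Above that scale, it looks straight and sees only $\mathcal A$.
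3. The norm $\Psi$ need not come from a quadratic form. Let $\alpha=\alpha(y_3)$ be periodic, continuous and nonconstant, with minimum $\alpha_0$. The functions $\alpha_0y_1\pm\int_0^{y_3}(\alpha^2-\alpha_0^2)^{1/2}$ have gradient of length $\alpha$. Hence $\mu(\tau)\ge\alpha_0\tau_1+c|\tau_3|$ for some $c>0$, while $\mu(e_1)=\alpha_0$. For $\lambda<1$, the tension therefore has a corner at directions parallel to the layers.

## 2. Main results

Theorem 1 is accompanied by three statements. The first concerns the weighted model of [ABCDP], with no restriction on the ratio $\delta/\varepsilon$.

**Theorem 2.** *Assume (H1)–(H3) and (1.2). In (1.3), take $\alpha_\varepsilon=\alpha(\cdot/\delta)$ and any measurable $c_\varepsilon:\Omega\to[b^4,1]$. Then almost surely $F_\varepsilon$ has line tension $\lambda\phi+(1-\lambda)\mu$.*

The second covers the critical scale of the pinned energy.

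**Theorem 3.** *Assume (H1)–(H3) and $\delta=\kappa\varepsilon$ with $\kappa>0$ fixed. The equation $-\Delta V=\kappa^2V(\alpha-V^2)$ has a unique solution $V:\mathbb R^3\to[b,1]$. Almost surely, the functional (1.3) with $\alpha_\varepsilon=U_\varepsilon^2$ and $c_\varepsilon=U_\varepsilon^4$ has line tension $\phi$, computed with $V^2$ in place of $\alpha$.*

The third shows that (H3) cannot be dropped, and that the dimension matters.

**Theorem 4.** *Take $\delta=\varepsilon$, $\alpha_\varepsilon=\alpha(\cdot/\delta)$, $c_\varepsilon=1$, and let $\Omega$ be the unit ball.*

1. *There is a stationary ergodic Lipschitz field on $\mathbb R^3$ for which, almost surely, $\ell^{-1}F_\varepsilon$ has no Γ-limit.*
2. *For each $\beta>0$ there is a Lipschitz field on $\mathbb R^2$, satisfying (H1)–(H3) with this $\beta$, for which the planar formula (1.1) almost surely fails.*

We do not treat boundary conditions, magnetic fields, or the pinned energy with $\delta\ll\varepsilon$.

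The proof has two parts.

- Section 3 carries the additivity of [DS] over to curves. The ring between radii $t$ and $t'$ is replaced by the set $\{1/t'<|\nabla v|\le1/t\}$. Such sets are disjoint whatever the shape of the filament. Each one is tested against its own gradient field, which vanishes where homogenization fails at that scale.
- Section 4 gives the matching upper bound and proves Theorems 1–3. Theorem 4 is proved in Appendix C.

Several tools are borrowed: the ball construction [Sa, Je], slicing of Jacobians [JS], subadditive cell problems [DM, AKM], and calibration by Lipschitz functions [BCL]. Sorting the energy by the size of the gradient is suggested by [ST]. Appendix A is the usual multiscale argument of dependent percolation (see [DG] for time constants). It plays the role that the separation process and the dilution estimate play in [DS].

## 3. Ranges of scales for weighted Dirichlet functionals

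Until Subsection 4.3 we are in the setting of Theorem 2, in the continuous case. We may assume $\beta\le1$.

### 3.1 Cell problems and distances

Besides $A_q$, we use the dual matrix
$$B_qp\cdot p=\min\Big\{\langle\alpha^{-1}|\sigma|^2\rangle_q\ :\ \int_q(\sigma-p)\cdot\nabla u=0\ \text{ for all }u\in H^1(q)\Big\}.\tag{3.1}$$
The minimizer is linear in $p$, and we write it $\Sigma p$. Testing with $\sigma=p$ shows that $B_q$ and $\langle|\Sigma|^2\rangle_q$ are bounded by deterministic constants.

For every stationary ergodic medium and $q=(0,m)^3$, $m\in\mathbb N^*$, one has [DM, BP, AKM]
$$\mathcal A\le\mathbb EA_q,\qquad\mathcal A^{-1}\le\mathbb EB_q,\qquad\text{with equality in the limit }m\to\infty.\tag{3.2}$$

Set $D_\delta(x,x')=\delta D(x/\delta,x'/\delta)$. Almost surely,
$$D_\delta(x,x')\to\mu(x'-x)\quad\text{locally uniformly in }(x,x').\tag{3.3}$$
For $x=0$, this follows from Kingman's theorem and the Lipschitz continuity of $D$. Consequently, given $\eta>0$ and $R$ large, the points $y\in\mathbb Z^3$ satisfying
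$$|D(y,y')-\mu(y'-y)|\le\eta|y'-y|+R\quad\text{for all }y'$$
have positive density. By the ergodic theorem, every point of a ball $B(0,C/\delta)$ is within $o(1/\delta)$ of one of them. This gives (3.3).

### 3.2 The poorly homogenized region is sparse

Fix integers $k_0\ge14/\beta$ and $K>k_0$, and a rational $\eta\in(0,1)$. Choose a power of two $m$, and then $\Lambda>0$, such that for $q=(0,m)^3$
$$\mathbb EB_q\le\mathcal A^{-1}+\tfrac\eta2 I,\qquad\mathbb E\langle|\Sigma|^2\mathbf 1_{|\Sigma|>\Lambda}\rangle_q\le\tfrac12\eta^2 .$$
We call *cells* the cubes of the grid $m\mathbb Z^3$, and we define $\Sigma$ on $\mathbb R^3$ cell by cell.

For large $n$, let $L_k=2^{kn}$. A *cube of level $k$* is a cube of the grid $L_k\mathbb Z^3$. A cube $Q$ of level $k_0$ is *good* if
$$\langle\alpha^{-1}\Sigma^T\Sigma\rangle_Q\le\mathcal A^{-1}+\eta I,\qquad\langle|\Sigma|^2\mathbf 1_{|\Sigma|>\Lambda}\rangle_Q\le\eta^2,\tag{3.4}$$
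and *bad* otherwise.

**Proposition 4.** *There is $C_1=C_1(C_0)$ such that, almost surely, for all large $n$ there are finite sets $Z_k$, $k_0\le k<K$, with two properties.*

1. *Distinct points of $Z_k$ are at least $L_{k+1}$ apart.*
2. *The balls $B(z,C_1L_k)$, with $z\in Z_k$ and $k_0\le k<K$, cover all bad cubes of level $k_0$ in $[-L_K,L_K]^3$.*

The proof is in Appendix A.

**Notation 5 (The ranges of scales).** Fix $R_0\ge1$ with $\overline\Omega\subset B(0,R_0)$, and let $n$ be the least integer with $\delta2^{Kn}\ge R_0$. Put $t_k=\delta L_k$. Then $t_{k+1}/t_k\to\infty$ and $R_0\le t_K\le2^KR_0$. The balls $B(\delta z,C_1t_k)$, $z\in Z_k$, are the *obstacles of level $k$*.

Given a map $v$, we define one inner range $k=0$ and the outer ranges $k_0\le k<K$:
$$\begin{aligned}s_0&=\varepsilon,& r_0&=\delta/\ell,& G_0&=\{|\nabla v|>1/\delta\},\\ s_k&=\ell\max(\varepsilon,t_k),& r_k&=t_{k+1}/\ell,& G_k&=\{1/t_{k+1}<|\nabla v|\le1/t_k\}.\end{aligned}$$
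The sets $G_k$ are pairwise disjoint. A range is *long* if $s_k\le\ell^{-10}r_k$.

### 3.3 Averaged gradients and test functions

**Lemma 6.** *Let $k\ge k_0$, and let $Q\subset\Omega$ be a cube of side $s_k$, with edges parallel to the axes, that meets no obstacle of level greater than $k$. For small $\varepsilon$, every $v\in H^1(Q,\mathbb C)$ with $|v|\le1$ satisfies*
$$\mathcal A\langle\nabla v\rangle_Q\cdot\langle\nabla v\rangle_Q\le\big\langle\alpha_\varepsilon|\nabla v|^2\mathbf 1_{|\nabla v|\le1/t_k}\big\rangle_Q+8\eta\langle|\nabla v|^2\rangle_Q .$$

*Proof.* Let $Q'$ be the union of the good cubes of level $k_0$, scaled by $\delta$, that are contained in $Q$. For $j\le k$, at most $C(1+s_k/t_{j+1})^3$ obstacles of level $j$ meet $Q$. Hence
$$\frac{|Q\setminus Q'|}{|Q|}\le C\frac{t_{k_0}}{s_k}+C\sum_{j=k_0}^k\Big(\frac{t_j}{s_k}+\frac{t_j}{t_{j+1}}\Big)^3=o(1).$$

Let $u$ be a real component of $v$. Put $P=\langle\nabla u\rangle_Q$, $p=\mathcal AP$ and $g^2=\langle|\nabla v|^2\rangle_Q$. We have $|p|\le g$. Since $|u|\le1$, we also have $|p|\le C/s_k$. The constraint in (3.1), used on each cell of $Q'$, gives
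$$\mathcal AP\cdot P=\frac1{|Q|}\int_{Q'}\Sigma(x/\delta)p\cdot\nabla u+o(1)g^2 .$$
We split this integral into three parts.

- Where $|\nabla v|\le1/t_k$, Young's inequality and (3.4) give at most
$$\tfrac12\mathcal AP\cdot P+\tfrac\eta2g^2+\tfrac12\langle\alpha_\varepsilon|\nabla u|^2\mathbf 1_{|\nabla v|\le1/t_k}\rangle_Q .$$
- Where $|\nabla v|>1/t_k$ and $|\Sigma|\le\Lambda$, we get at most $\Lambda|p|t_kg^2\le C\Lambda g^2/\ell$.
- On the remaining set $|\Sigma|>\Lambda$, and (3.4) gives at most $\eta|p|g\le\eta g^2$.

Absorb $\frac12\mathcal AP\cdot P$ and sum over the two components. ∎

Let $\phi^*$ and $\mu^*$ be the dual norms. Fix $\xi_0$ and $\xi$ with $\mu^*(\xi_0)\le1$ and $\phi^*(\xi)\le1$. Set $\xi_k=\xi$ for $k\ge k_0$.

**Lemma 7.** *For each long range $k$ there are smooth functions $f_k$ such that $f_k\to\xi_k\cdot x$ uniformly in $\Omega$ and $|\nabla^2f_k|\le C/r_k$. Moreover:*

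1. $|\nabla f_0|\le\alpha_\varepsilon+o(1)$.
2. *For $k\ge k_0$, $\phi^*(\nabla f_k)\le1+o(1)$. Also $\nabla f_k(x)=0$ whenever the cube of side $s_k$ centered at $x$ meets an obstacle of level greater than $k$.*

*Proof.* In both cases $f_k$ is the mollification at scale $r_k$ of a Lipschitz function $\tilde f_k$.

For $k=0$, take
$$\tilde f_0(x)=\min_{|y|\le R_0}\{\xi_0\cdot y+D_\delta(y,x)\}.$$
Then $|\nabla\tilde f_0|\le\alpha(\cdot/\delta)$. By (3.3) and $\mu^*(\xi_0)\le1$, we have $\tilde f_0\to\xi_0\cdot x$ uniformly on $B(0,R_0)$. Assertion 1 follows because $r_0\ll\delta$.

For $k\ge k_0$, we collapse the obstacles. Note that $b^2|\tau|\le\phi(\tau)\le|\tau|$. For a level $j$, let $R=(C_1+2)t_j$ and $R'=b^2t_{j+1}/2$. The balls $\{\phi(x-z)<R'\}$, $z\in\delta Z_j$, are disjoint. On each of them set
$$\Theta_j(x)=z+\frac{R'}{R'-R}\Big(1-\frac R{\phi(x-z)}\Big)_+(x-z),$$
and set $\Theta_j(x)=x$ elsewhere.

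Since $\phi$ is a Euclidean norm, $\Theta_j$ is Lipschitz for $\phi$ with constant $R'/(R'-R)=1+o(1)$. It moves points by $O(t_j)$, and it is constant on each $B(z,R)$. Define
$$\tilde f_k=\xi\cdot(\Theta_{K-1}\circ\dots\circ\Theta_{k+1}),$$
with $\tilde f_{K-1}=\xi\cdot x$. Then $\phi^*(\nabla\tilde f_k)\le1+o(1)$ and $|\tilde f_k-\xi\cdot x|\le Ct_{K-1}\to0$.

For $j>k$, the maps applied before $\Theta_j$ move points by $o(t_j)$. Thus $\tilde f_k$ is constant on $B(z,(C_1+1)t_j)$ for each $z\in\delta Z_j$. Since $s_k,r_k=o(t_j)$, Assertion 2 follows. ∎

### 3.4 The energy carried by one range

We need a vorticity estimate for constant weights that uses the energy only on a small set. For a symmetric matrix $A$ with $b^2I\le A\le I$, put $\phi_A^*(X)=(AX\cdot X/\det A)^{1/2}$. Thus $\phi^*_{\mathcal A}=\phi^*$ and $\phi_I^*=|\cdot|$.

**Proposition 8.** *Let $\varepsilon\le s\le\ell^{-10}r$ with $r\to0$. Let $X=X_\varepsilon$ be vector fields supported in a fixed compact subset of an open set $O$, and let $u=u_\varepsilon\in C^1(O,\mathbb C)$. Assume*
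$$|X|+r|\nabla X|\le C,\quad|u|\le1,\quad|\nabla u|\le\frac Cs,\quad\int_O\Big\{|\nabla u|^2+\frac{(1-|u|^2)^2}{s^2}\Big\}\le C\ell .$$
*For each $\eta>0$ there are sets $W\subset O$ with $|W|=O(r^2\ell)$ such that, for small $\varepsilon$,*
$$\Big(\ln\frac rs-8\ln\ell\Big)\Big|\int X\cdot Ju\Big|\le\frac12\int_W\phi_A^*(X)\,A\nabla u\cdot\nabla u+\eta\ell .$$

The proof is in Appendix B. We also use the elementary identity
$$\int X\cdot(Ju-Jv)=\frac12\int\operatorname{curl}X\cdot\big[(u-v)\wedge\nabla(u+v)\big].\tag{3.5}$$

**Proposition 9.** *Let $|v_\varepsilon|\le1$, $F_\varepsilon(v_\varepsilon)\le M\ell$ and $Jv_\varepsilon\to\pi T$. Let $0\le\zeta\in C_c^\infty(\Omega)$. For every range $k$ and small $\varepsilon$,*
$$\pi\ln_+\frac{r_k}{s_k}\int\zeta\,\xi_k\cdot\tau\,d|T|\le\frac12\int_{G_k}\zeta\alpha_\varepsilon|\nabla v_\varepsilon|^2+C\eta\ell,$$
*where $C$ depends only on $b$, $M$ and $\|\zeta\|_\infty$.*

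*Proof.* If the range is not long, the left-hand side is at most $O(\ln\ell)$. Assume it is long. Write $v=v_\varepsilon$, $s=s_k$, $r=r_k$, and fix an open set $O$ with $\operatorname{supp}\zeta\subset O\Subset\Omega$.

Let $Q(x)$ be the cube of side $s$ centered at $x$, and set $u(x)=\langle v\rangle_{Q(x)}$. Then
$$u\in C^1(O),\qquad|u|\le1,\qquad|\nabla u|\le C/s,\qquad\|u-v\|_{L^2(O)}\le Cs\sqrt\ell .$$
Since $s\ge\varepsilon$ and $1-|u|\le1-|v|+|u-v|$, the hypotheses of Proposition 8 hold for $u$ and $X=\zeta\nabla f_k$.

**Step 1. The vorticity term.** The field $\operatorname{curl}X=\nabla\zeta\times\nabla f_k$ is bounded. By (3.5), $\int X\cdot(Ju-Jv)=O(s\ell)\to0$. Since $\operatorname{div}Jv=0$,
$$\int X\cdot Jv=\int\zeta\,\xi_k\cdot Jv-\int(f_k-\xi_k\cdot x)\nabla\zeta\cdot Jv .$$
The last test field has bounded Lipschitz norm and tends to zero uniformly. As $\|Jv-\pi T\|_*\to0$, we obtain
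$$\int X\cdot Ju\to\pi\int\zeta\,\xi_k\cdot\tau\,d|T|.$$

**Step 2. The energy term.** Take $A=I$ if $k=0$, and $A=\mathcal A$ otherwise. At every $x\in O$,
$$\phi_A^*(X)\,A\nabla u\cdot\nabla u\le\zeta(x)\Big[\big\langle(\alpha_\varepsilon\mathbf 1_{G_k}+9\eta)|\nabla v|^2\big\rangle_{Q(x)}+(\ell r)^{-2}\Big].$$
For $k=0$, this follows from Lemma 7.1, Jensen's inequality and the continuity of $\alpha$, since $s\ll\delta$. For $k\ge k_0$, it follows from Lemmas 6 and 7.2. In both cases the last term accounts for the set $\{|\nabla v|\le1/(\ell r)\}$.

Integrate over the set $W$ of Proposition 8. The last term contributes $O(1/\ell)$. The other is handled by Fubini's theorem, since $\langle\zeta\rangle_{Q(\cdot)}\to\zeta$ uniformly. Proposition 8 and Step 1 conclude the proof, because $\ln(r/s)\le\ell$. ∎

## 4. The pinned Ginzburg-Landau functional

### 4.1 Sharp upper bound

Every $T\in\mathcal B(\Omega)$ is a limit, in $\|\cdot\|_*$ and with convergence of the masses in $\Omega$, of finite unions $\Gamma$ of closed polygons of $\mathbb R^3$ that have multiplicity one and satisfy $\mathcal H^1(\Gamma\cap\partial\Omega)=0$ [ABO, Proposition 8.6]. By Reshetnyak's continuity theorem, the $\Psi$-lengths converge as well. A diagonal argument therefore reduces the upper bound to the next statement.

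**Proposition 10.** *Let $\Gamma$ be as above, let $\eta,\varrho\in(0,1)$, and put $O=\Omega+B(0,2\varrho)$. There are maps $v_\varepsilon$ such that*
$$\limsup\|Jv_\varepsilon-\pi\Gamma\|_*\le C_\Gamma\varrho,\qquad\limsup\frac{F_\varepsilon(v_\varepsilon)}\ell\le\pi\int_{\Gamma\cap\overline O}\big(\Psi(\tau)+C(b)\eta\big)\,d\mathcal H^1 .$$

*Proof.* Fix $m$ with $\mathbb EA_{(0,m)^3}\le\mathcal A+\eta I$. Fix $L\ge1$ such that $\mathbb ED(y,y+L\tau)\le L(\mu(\tau)+\eta)$ for all $y\in[0,1]^3$ and all directions $\tau$ of $\Gamma$. Let $h=\max(\delta,\varepsilon)$ and $d=\operatorname{dist}(\cdot,\Gamma)$.

For each $z\in B(0,\varrho)$ we construct a map on $\Omega-z$, for the medium $\alpha((\cdot+z)/\delta)$. We choose $z$ and translate back at the end. All constants are independent of $\varepsilon$ and $z$.

**Step 1. Phases.** For an oriented segment $S$, let $d_S=\operatorname{dist}(\cdot,S)$ and
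$$j_S(x)=\frac12\int_S\frac{\tau\times(x-y)}{|x-y|^3}\,d\mathcal H^1(y).$$
One has $|j_S|\le C/d_S$ everywhere, and $|j_S|\le1/d_S$ at points that project orthogonally into $S$. Hence, for $R\ge\varepsilon$,
$$\frac12\int_{\{d_S<R\}}\min(1,d_S/\varepsilon)^2|j_S|^2\le\pi|S|\ln\frac R\varepsilon+C(|S|+R).\tag{4.1}$$

The sum $j_\Gamma$ over the sides of $\Gamma$ satisfies $\operatorname{curl}j_\Gamma=2\pi\Gamma$. It is the gradient of a phase $\vartheta_\Gamma$, which is, up to sign, half the solid angle of a triangulated surface bounded by $\Gamma$. This phase is bounded, and it jumps by multiples of $2\pi$ across the surface.

Define $\bar\vartheta(x)=\vartheta_{\mathcal A^{-1/2}\Gamma}(\mathcal A^{-1/2}x)$, using the image of the same surface. The jumps cancel in $\psi=\bar\vartheta-\vartheta_\Gamma$, so $\psi$ is bounded and smooth off $\Gamma$. Moreover,
$$|\nabla\psi|+|\nabla\bar\vartheta|\le C/d,\qquad|\nabla^2\bar\vartheta|\le C/d^2 .$$
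For two sides that do not overlap, $1/(d_Sd_{S'})$ is locally integrable. The computation behind (4.1), after the linear change of variables, thus gives
$$\frac12\int_{O\cap\{d>h\}}\mathcal A\nabla\bar\vartheta\cdot\nabla\bar\vartheta\le\Big(\pi\int_{\Gamma\cap\overline O}\phi(\tau)\,d\mathcal H^1+o(1)\Big)|\ln h|.\tag{4.2}$$

**Step 2. The filament.** If $\lambda=1$, take $\Gamma_\varepsilon=\Gamma$.

If $\lambda<1$, then $h=\delta\gg\varepsilon$. Cut each side of $\Gamma$ into pieces $[x_i,x_{i+1}]$ of length $L\delta$ and one shorter piece. Replace each piece by a geodesic of the medium, whose Euclidean length is at most $L\delta/b^2$. Cut this geodesic into at most $1+L/(b^2\theta)$ arcs of length at most $\theta\delta$, and replace each arc by its chord. Finally, move the vertices independently and uniformly in balls of radius $\theta^2\delta$. This defines $\Gamma_\varepsilon$.

Let $\alpha_S$ be the supremum of the weight on $\{d_S<\theta\delta\}$. For $\theta$ small and fixed, the sides coming from one piece satisfy
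$$\sum_S\alpha_S|S|\le D_\delta(x_i+z,x_{i+1}+z)+\eta L\delta .\tag{4.3}$$

The random displacement prevents overlaps, as follows. Let $S=[y',y]$ and $S'$ be distinct sides, where $y$ is not a vertex of $S'$. We have
$$d_S(x)\ge\frac{|x-y'|}{|y-y'|}\operatorname{dist}\big(y,\text{line through }x\text{ and }y'\big).$$
So the mean of $1/d_S(x)$ with respect to $y$ is at most $C/|x-y'|$. By Hölder's inequality with exponents $5/2$ and $5/3$, the mean of $\int1/(d_Sd_{S'})$ over a fixed ball of radius $C\delta$ is $O(\delta)$. Only $O(1/\delta)$ pairs of sides are within distance $C\delta$ of each other. We may therefore fix the vertices so that
$$\sum_{S\ne S'}\int_{\{d_S<\theta\delta,\ d_{S'}<\theta\delta\}}|j_S||j_{S'}|\le C.\tag{4.4}$$

The cycle $\Gamma_\varepsilon-\Gamma$ is a sum of closed loops of length $O(\delta)$, one for each piece. Thus $\|\Gamma_\varepsilon-\Gamma\|_*=O(\delta)$. Far from such a loop, its field is $O(\delta^2|x-x_i|^{-3})$. Summing over the loops, for a large fixed $R\ge2m$ we get
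$$\Gamma_\varepsilon\subset\{d<Rh\},\qquad|j_{\Gamma_\varepsilon}-j_\Gamma|\le Ch/d^2\ \text{ in }\{d>2Rh\}.\tag{4.5}$$

**Step 3. The test map.** Call *outer cells* the cells of the medium, scaled by $\delta$ and translated by $-z$, that lie in $\{d>2Rh\}$. On an outer cell $q$, let $p_q$ be the value of $\nabla\bar\vartheta$ at its center. Let $w\in H_0^1(q)$ minimize the weighted energy of $p_q+\nabla w$. Set $w=0$ elsewhere. With $\chi=\min\{1,(d/(Rh)-1)_+\}$, define
$$v=\rho\,e^{i\Phi},\qquad\rho=\min\{1,\operatorname{dist}(\cdot,\Gamma_\varepsilon)/\varepsilon\},\qquad\Phi=\vartheta_{\Gamma_\varepsilon}+\chi\psi+w .$$
The potential term and the term $|\nabla\rho|^2$ contribute $O(1)$.

On an outer cell, (4.5) gives $\nabla\Phi=p_q+\nabla w+O(h/d^2)$. Both $h^2/d^4$ and $h/d^3$ have bounded integrals over $O\cap\{d>h\}$. Hence the outer cells contribute at most
$$\frac12\int_{O\cap\{d>h\}}A_{q(x+z)}\nabla\bar\vartheta\cdot\nabla\bar\vartheta\,dx+O(\sqrt\ell),\tag{4.6}$$
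where $q(x)$ is the cell containing $x/\delta$.

The remaining region lies in $\{d<3Rh\}$. If $\lambda=1$, then $|\nabla\Phi|\le C/d$ there, and the contribution is $O(1+\ln(h/\varepsilon))=o(\ell)$.

If $\lambda<1$, a ball of radius $t\ge\delta$ meets $O(t/\delta)$ sides. In the remaining region we therefore have
$$|\nabla\Phi|\le\sum_S|j_S|\mathbf 1_{d_S<\theta\delta}+C/\delta .$$
By (4.1), (4.3) and (4.4), the contribution is at most
$$\pi\ln\frac\delta\varepsilon\sum_i\big[D_\delta(x_i+z,x_{i+1}+z)+\eta L\delta\big]+o(\ell),\tag{4.7}$$
where the sum runs over the pieces of length $L\delta$ contained in $O$.

Finally,
$$2Jv=2\pi\Gamma_\varepsilon-\operatorname{curl}\big((1-\rho^2)\nabla\Phi\big),$$
and the bounds above give $\|(1-\rho^2)\nabla\Phi\|_{L^1}=O(h)$. Thus $Jv\to\pi\Gamma$.

**Step 4. The choice of $z$.** We average (4.6) and (4.7) over $z\in B(0,\varrho)$. By the ergodic theorem, almost surely and uniformly for $x\in O$:

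- the average of $A_{q(x+z)}$ tends to $\mathbb EA_{(0,m)^3}$;
- the average of $\delta^{-1}D_\delta(x+z,x+z+L\delta\tau)$ tends to a limit not larger than $L(\mu(\tau)+\eta)$.

One null set serves for all $m,L,\tau,\varrho$, because $D$ is Lipschitz. Now use (4.2), together with $|\ln h|/\ell\to\lambda$ and $\ln(h/\varepsilon)/\ell\to1-\lambda$. Some $z=z_\varepsilon$ achieves the claimed energy bound. Translating back moves $\Gamma$ by at most $C_\Gamma\varrho$ in $\|\cdot\|_*$. ∎

### 4.2 Compactness and lower bound

The functional $F_\varepsilon$ dominates $b^4$ times the homogeneous one. Compactness thus follows from [ABO, Theorem 1.1].

For the lower bound, pass to a subsequence along which $F_\varepsilon(v_\varepsilon)\le M\ell$. Replacing $v_\varepsilon$ by $v_\varepsilon/\max(1,|v_\varepsilon|)$ lowers the energy. By (3.5), it changes the vorticity by $O(\varepsilon\ell)$. So we may assume $|v_\varepsilon|\le1$. We may also assume that the measures $(2\ell)^{-1}\alpha_\varepsilon|\nabla v_\varepsilon|^2dx$ converge weakly to a measure $\nu$.

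By Notation 5,
$$\begin{aligned}\ln_+\frac{r_0}{s_0}&=(1-\lambda)\ell+o(\ell),\\ \sum_{k=k_0}^{K-1}\ln_+\frac{r_k}{s_k}&=\min\Big\{\ell,\Big(1-\frac{k_0}K\Big)|\ln\delta|\Big\}+o(\ell).\end{aligned}$$
The last expression differs from $\lambda\ell$ by at most $k_0\ell/K+o(\ell)$.

Since the sets $G_k$ are disjoint, we can add the inequalities of Proposition 9. This gives
$$\pi\int\zeta\,\big((1-\lambda)\xi_0+\lambda\xi\big)\cdot\tau\,d|T|\le\int\zeta\,d\nu+CK\eta+\frac{Ck_0}K ,$$
with $C$ independent of $K$ and $\eta$. The integer $k_0$ depends only on $\beta$. Let $\eta\to0$, and then $K\to\infty$.

As $\zeta\ge0$ is arbitrary, the density of $\nu$ with respect to $|T|$ is almost everywhere at least $\pi((1-\lambda)\xi_0+\lambda\xi)\cdot\tau$. Taking the supremum over countable dense sets of admissible $\xi_0$ and $\xi$ yields
$$\nu\ge\pi\Psi(\tau)\,|T|.\tag{4.8}$$
This proves the lower bound in every open subset of $\Omega$. Theorem 2 is now established in the continuous case.

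### 4.3 Proof of Theorems 1, 2 and 3

The remaining statements follow by comparison.

**Lemma 11.** *Let $\alpha_\varepsilon$ take values in $[b^2,1]$ and $c_\varepsilon$ in $[b^4,1]$. Suppose that, along a sequence $\theta\to0$, there are continuous media $\alpha_\theta^\pm$ satisfying (H1)–(H3) whose line tensions converge to a norm $\Psi$. Suppose also that, on each compact subset of $\Omega$ and for small $\varepsilon$,*
$$(1-\theta)\,\alpha_\theta^-(\cdot/\delta)\le\alpha_\varepsilon\le(1+\theta)\,\alpha_\theta^+(\cdot/\delta).$$
*Then almost surely $F_\varepsilon$ has line tension $\Psi$.*

*Proof.* Compactness is unchanged. The lower bound follows from (4.8) for $\alpha_\theta^-$.

For the upper bound, take a recovery sequence for $\alpha_\theta^+$ with potential coefficient $1$. Choose an open set $\Omega'\Subset\Omega$ with $|T|(\Omega\setminus\Omega')\le\theta$. By (4.8) in $\Omega'$, the energy of this sequence in $\Omega\setminus\Omega'$ is at most $(\pi\theta+o(1))\ell$. Changing the weight multiplies this part by at most $b^{-2}$, and the rest by at most $1+\theta$. A diagonal argument concludes. ∎

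**Theorem 2 in the two-phase case.** Let $\sigma$ be the signed distance to $\partial\omega$, negative in $\omega$. Define $\alpha_\theta^\pm$ as continuous functions of $\sigma$:

- $\alpha_\theta^-$ equals $b^2$ for $\sigma\le\theta$ and $1$ for $\sigma\ge2\theta$;
- $\alpha_\theta^+$ equals $b^2$ for $\sigma\le-2\theta$ and $1$ for $\sigma\ge-\theta$;
- both are affine in between.

They satisfy (H1)–(H3), and
$$\alpha_\theta^-(y)\le\inf_{B(y,\theta)}\alpha\le\sup_{B(y,\theta)}\alpha\le\alpha_\theta^+(y).\tag{4.9}$$

Since $\alpha_\theta^\pm\to\alpha$ almost everywhere, the corresponding matrices $\mathbb EA_q$ and $\mathbb EB_q$ converge for each fixed $q$. Monotonicity and (3.2) then give $\mathcal A[\alpha_\theta^\pm]\to\mathcal A$.

For the time constants, fix a cutoff $\chi$ equal to $1$ near $0$ and with small support. Set $\Theta(y)=y-4\theta\chi(\sigma)\nabla\sigma$. By the ball conditions, $\Theta$ is $(1+C\theta)$-Lipschitz. It moves points by at most $4\theta$, and $\alpha_\theta^+\circ\Theta\le\alpha_\theta^-$. Applying $\Theta$ to paths gives
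$$\mu[\alpha_\theta^-]\le\mu\le\mu[\alpha_\theta^+]\le(1+C\theta)\mu[\alpha_\theta^-].$$
Lemma 11 applies. ∎

**Theorem 1.** Suppose that $a_\varepsilon\ge c$ in a ball $B(x_0,\theta\delta)\subset\Omega$. Then $w=(c-U_\varepsilon)_+$ satisfies $\varepsilon^2\Delta w\ge b^2w$ there. Comparison with the supersolution
$$(\theta\delta)^{-2}\big(|x-x_0|^2+6\varepsilon^2/b^2\big)$$
gives $w(x_0)\le6\varepsilon^2/(b\theta\delta)^2\to0$. The same argument applies to $(U_\varepsilon-c)_+$ when $a_\varepsilon\le c$ in the ball.

Hence, uniformly on compact subsets of $\Omega$,
$$\inf_{B(x/\delta,\theta)}\alpha-o(1)\le U_\varepsilon^2(x)\le\sup_{B(x/\delta,\theta)}\alpha+o(1).$$
Lemma 11 applies with $\alpha_\theta^\pm=\alpha$ in the continuous case, and with the media of (4.9) in the two-phase case. ∎

**Theorem 3.** Let $V_1,V_2$ be two solutions in $B(y,R)$, $R\ge2$, with values in $[b,1]$. Then $w=\ln(V_1/V_2)$ solves
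$$-\Delta w-\nabla\ln(V_1V_2)\cdot\nabla w+cw=0,\qquad c\ge2\kappa^2b^2 .$$
The drift is bounded in $B(y,R-1)$ by interior estimates. For a large fixed $M$, the function
$$\frac{|\ln b|}{R-1}\Big(\sqrt{1+|\cdot-y|^2}+M\Big)$$
is a supersolution that dominates $|w|$ on the boundary of that ball. Therefore
$$|V_1(y)-V_2(y)|\le C/R.\tag{4.10}$$

Solutions on growing balls converge, up to a subsequence, to an entire Lipschitz solution $V$. It is unique by (4.10). The same estimate shows that $U_\varepsilon-V(\cdot/\delta)\to0$ uniformly on compact subsets of $\Omega$.

Let $V_R(y)$ be the value at $y$ of the positive solution in $B(y,R)$ with boundary value $1$. Let $\tilde V_R$ be the average of $V_R$ over balls of radius $1/R$. Then $\tilde V_R^2$ is a continuous medium satisfying (H1)–(H3), and $|\tilde V_R-V|\le C/R$. Lemma 11 applies with these media and $\lambda=1$. ∎

## Appendix A. Proof of Proposition 4

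The quantities in (3.4) are averages of bounded functions of single cells. By (H3), their variances are $O(L_{k_0}^{-\beta})$. Chebyshev's inequality shows that a cube of level $k_0$ is bad with probability
$$p_{k_0}\le CL_{k_0}^{-\beta}\le C2^{-14n}.$$

Let $C_2=9C_0+8$. Recursively, call a cube $Q$ of level $k+1$ *bad* if the concentric cube $3Q$ contains two bad cubes of level $k$ at distance at least $C_2L_k$. Let $p_k$ be the probability that a given cube of level $k$ is bad.

By induction, the state of a cube $Q$ of level $k$ depends only on $\alpha|_{5Q}$. The cube $5Q$ has diameter less than $9L_k$. Thus (H3) gives
$$p_{k+1}\le3^62^{6n}\big(p_k^2+C_02^{-14n}\big).$$
For large $n$, it follows that $p_k\le2^{-7n}$ for all $k_0\le k\le K$. By the Borel–Cantelli lemma, almost surely, for all large $n$ none of the eight cubes of level $K$ in $[-L_K,L_K]^3$ is bad.

Let $\mathcal C_k$ be the family of bad cubes of level $k$ in $[-L_K,L_K]^3$ whose parent is not bad. Following its ancestors, we see that each bad cube of level $k_0$ lies in a member of some $\mathcal C_k$ with $k<K$.

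If two members of $\mathcal C_k$ are at distance less than $L_{k+1}$, both lie in the triple of the parent of the first. Their distance is therefore less than $C_2L_k$. Choose a maximal subfamily of $\mathcal C_k$ with mutual distances at least $L_{k+1}$, and let $Z_k$ be the set of its centers. The statement holds with $C_1=C_2+3$. ∎

## Appendix B. Proof of Proposition 8

The change of variables $x=A^{1/2}y$ reduces the statement to $A=I$. Put $\sigma=s/r$ and $\mathcal L=\ln(1/\sigma)-8\ln\ell$, so that $0<\mathcal L\le\ell$. We may assume $\eta<1/2$.

We use the ball construction in the following form [Sa, Je; SS, Chapter 4]. Let $\mathcal D_0$ be a finite family of closed discs of total radius at most $\rho_0$, and let $\rho_1\ge\rho_0$. There are disjoint closed discs $B$ covering $\mathcal D_0$, of total radius at most $\rho_1$, such that
$$\frac12\int_{B\setminus\bigcup\mathcal D_0}|\nabla w|^2\ge\pi|\deg(w,\partial B)|\Big(\ln\frac{\rho_1}{\rho_0}-1\Big)$$
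for every $\mathbb S^1$-valued $C^1$ map $w$ on $B\setminus\bigcup\mathcal D_0$.

**Step 1. A planar estimate.** Let $u\in C^1([-3,3]^2,\mathbb C)$ satisfy $|u|\le1$ and $|\nabla u|\le C/\sigma$. Let $\psi$ be supported in $[-1,1]^2$, with $|\nabla\psi|\le C$. Put
$$e=\int\big\{|\nabla u|^2+\sigma^{-2}(1-|u|^2)^2\big\}.$$
We claim that there is $c>0$, independent of $\varepsilon$, such that
$$\mathcal L\Big|\int\psi\det\nabla u\Big|\le\frac{\mathbf 1_{e\ge c}}{2(1-\eta)^2}\int|\psi||\nabla u|^2+\frac{Ce}\ell .\tag{B.1}$$

If $e\ge\ell^4$, integration by parts gives $|\int\psi\det\nabla u|\le C\sqrt e\le Ce/\ell^2$, and (B.1) holds.

Assume $e<\ell^4$, and let $\tilde u=u/\max(|u|,1-\eta)$. Then
$$|\tilde u\wedge\nabla\tilde u-u\wedge\nabla u|\le C(1-|u|^2)|\nabla u|.$$
Replacing $u$ by $\tilde u$ therefore changes $\int\psi\det\nabla u$ by $O(\sigma e)$.

Let $N=\{|u|\le1-\eta\}\cap[-2,2]^2$. In $[-2,2]^2\setminus N$, the Jacobian of $\tilde u$ vanishes. By the gradient bound, each disc of radius $\sigma$ centered in $N$ carries energy at least some $c>0$. If $e<c$, then $N$ is empty and (B.1) follows.

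Otherwise, $N$ is covered by at most $e/c$ discs of radius $2\sigma$. Apply the ball construction with $\rho_0=\sigma\ell^5$ and $\rho_1=\ell^{-2}$. Each resulting disc $B$ that meets $\operatorname{supp}\psi$ lies in $[-2,2]^2$. Its degree $d_B$ satisfies
$$\int_B\det\nabla\tilde u=\pi d_B,\qquad\pi|d_B|\,\mathcal L\le\frac1{2(1-\eta)^2}\int_B|\nabla u|^2 .$$
The oscillation of $\psi$ on $B$ is $O(\ell^{-2})$. Hence
$$\Big|\int\psi\det\nabla\tilde u\Big|\le\pi\sum_B|d_B|\min_B|\psi|+Ce/\ell^2 ,$$
which proves (B.1).

**Step 2. Fields of constant direction.** Let $X=\psi\,\mathbf n$ with $\mathbf n$ a fixed unit vector. On each plane orthogonal to $\mathbf n$, the quantity $\mathbf n\cdot Ju$ is the planar Jacobian of $u$.

Decompose $\psi$ with a partition of unity at scale $r$ in the variables of $\mathbf n^\perp$. Apply (B.1), after scaling, in each square of each plane. The squares have bounded overlap, and those that matter lie in $O$.

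Let $W$ be the union of the squares whose energy is at least $c$. Chebyshev's inequality gives $|W|\le Cr^2\ell$. Summing over the squares and integrating over the planes, we get
$$\mathcal L\Big|\int\psi\,\mathbf n\cdot Ju\Big|\le\frac1{2(1-\eta)^2}\int_W|\psi||\nabla u|^2+C.\tag{B.2}$$

**Step 3. General fields.** Take a finite smooth partition of unity $(\chi_i)$ on the sphere, with $\chi_i$ supported within $\eta$ of a unit vector $\mathbf n_i$. Set $\psi_i=|X|\chi_i(X/|X|)$. Then
$$X=\sum_i\psi_i\mathbf n_i+X',\qquad\sum_i\psi_i=|X|,\qquad|X'|\le\eta|X|,$$
and all these functions have Lipschitz constant $O(1/r)$.

Apply (B.2) to each $\psi_i\mathbf n_i$ and to the three components of $X'$. Take the union of the sets $W$. This proves the proposition with error $C\eta\ell+O(1)$, where $C$ does not depend on $\eta$. Renaming $\eta$ concludes. ∎

## Appendix C. Proof of Theorem 4

In both examples we take
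$$\alpha=\min\{1,b^2+\operatorname{dist}(\cdot,\omega)\}$$
for a random set $\omega$. By (3.2), $\mathcal A$ is at least the harmonic mean of $\alpha$. It is therefore close to $I$ when $\{\alpha<1\}$ has small density.

### C.1 An ergodic medium without a limit

Fix a small $\kappa>0$. Let $P_1<P_2<\dots$ be primes, chosen below, with $\kappa2^{-k}P_k\ge1$. Let $y_k$ be independent and uniform in $(\mathbb Z/P_k\mathbb Z)^2$. Let $\omega_k$ be the union of the vertical cylinders of radius $\kappa2^{-k}P_k$ with axes through $y_k+P_k\mathbb Z^2$. Set $\omega=\bigcup_k\omega_k$.

The field $\alpha$ is stationary, and it is ergodic by the Chinese remainder theorem. The density of $\{\alpha<1\}$ is $O(\kappa^2)$.

Let $\alpha^{(k)}$ be the periodic field built from $\omega_1\cup\dots\cup\omega_k$. Given $P_1,\dots,P_k$, it has finitely many possible realizations. For small $\kappa$, all their homogenized matrices exceed $\frac12(1+b^2)I$.

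Let $T$ be the vertical diameter of $\Omega$, and fix $b^2<c<\frac12(1+b^2)$. By lower semicontinuity of the mass, there is $\eta_0>0$ such that every $T'$ with $\|T'-T\|_*\le\eta_0$ has mass close to $2$ or larger. Theorem 2, applied to $\alpha^{(k)}$ after rescaling its period, then provides $\varepsilon_k<\varepsilon_{k-1}/2$ (with $\varepsilon_0=1$) such that, for every realization of $\alpha^{(k)}$,
$$\|Jv-\pi T\|_*\le\pi\eta_0\quad\Longrightarrow\quad F_{\varepsilon_k}(v)\ge2\pi c\,|\ln\varepsilon_k|.\tag{C.1}$$

Choose the primes inductively so that also $P_j\ge\max(2^{j^2},2^j/\varepsilon_{j-1})$. For $j>k$, the probability that $\omega_j$ comes within distance $1$ of $\Omega/\varepsilon_k$ is $O(4^{-j})$. By the Borel–Cantelli lemma, almost surely $\alpha=\alpha^{(k)}$ on $\Omega/\varepsilon_k$ for all large $k$. So (C.1) holds for $\alpha$.

Now take $\varepsilon'_k=1/(kP_k)$. The set $\varepsilon_k'\omega_k$ contains a cylinder of radius $\kappa2^{-k}/k=(\varepsilon_k')^{o(1)}$ whose axis is within $2/k$ of $T$. The standard vortex on this axis has vorticity tending to $\pi T$, and energy $(2\pi b^2+o(1))|\ln\varepsilon_k'|$.

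Since $b^2<c$, the two sequences are incompatible with the existence of a Γ-limit. ∎

### C.2 A planar medium with algebraic mixing

Let $\omega$ be the union of the discs $B(y,t)$, where $(y,t)$ runs over a Poisson process of intensity $\kappa\,dy\,t^{-3-\beta}dt$ on $\mathbb R^2\times[1,\infty)$. The density of $\{\alpha<1\}$ is $O(\kappa)$.

Consider two sets of diameter at most $R$ at distance at least $6R$. A disc that comes within distance $1$ of both has radius at least $2R$. The expected number of such discs is $O(R^{-\beta})$. Once they are removed, the two restrictions of $\alpha$ are independent. This proves (H3).

Put $\gamma=1/(2+\beta)$. The number of discs of radius at least $N^\gamma$ centered in $B(0,N/\ln N)$ is Poisson with mean $cN/\ln^2N$. Almost surely, such a disc exists for every large integer $N$.

Take $N=\lfloor1/\varepsilon\rfloor$, and place a standard vortex at the center of the rescaled disc. Its Jacobian tends to $\pi$ times the Dirac mass at the origin. Its energy is at most
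$$\pi\big(\gamma b^2+1-\gamma+o(1)\big)\ell .$$
For small $\kappa$, we have $\gamma b^2+1-\gamma<\sqrt{\det\mathcal A}$. Thus (1.1), with $\lambda=1$, fails. ∎
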